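\documentclass[12pt]{article}
\title{A short construction of gt-henselian topologies\\ on countable large fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Frac}{\operatorname{Frac}}

\begin{document}
\maketitle

\begin{abstract}
  Johnson~\cite{Johnson} proved that a countable field is large exactly
  when it carries a generalized t-henselian (gt-henselian) topology, and
  that the \'etale-open topology over a countable field is the
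  intersection of all such topologies.  We give a short proof of both
  theorems.  The topology is read off from a solution of one infinite
  triangular system of polynomial equations, and the system is solved
  using only the Jacobian criterion and the definition of largeness.  In
  an independent final section we show that both theorems fail for a
  certain field of cardinality $\aleph_1$, which answers a question of
  Johnson.
\end{abstract}

\section{Introduction}
Following Pop \cite{Pop-little}, call a field $K$ \emph{large} when
either of these two equivalent statements is true of it:
\begin{enumerate}
\item[(L1)] Every smooth curve over $K$ with one $K$-point has
  infinitely many.
\item[(L2)] Every $g \in K[X,Y]$ with $g(0,0) = 0 \ne \frac{\partial
  g}{\partial Y}(0,0)$ has infinitely many zeros in $K^2$.
\end{enumerate}
Real closed fields and pseudo algebraically closed (PAC) fields are
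large.  So is the fraction field of any henselian local domain other than
a field \cite{Pop-henselian}, and by a theorem of Johnson, Tran, Walsberg,
and Ye \cite{large-hens}, every large field is elementarily equivalent to
one of this last kind.

Dittmann, Walsberg, and Ye \cite[Definition~8.1]{DWY} introduced a
topological form of henselianity, extending the t-henselianity of Prestel
and Ziegler \cite{PZ}.  A Hausdorff non-discrete field topology on $K$ is
\emph{gt-henselian} if it has any of the three properties below, which
are equivalent by \cite[\S 8]{DWY} and \cite[Proposition~6.2]{tops-rings}.
\begin{enumerate}
\item[(H1)] Given $n \ge 2$ and a neighborhood $U$ of $-1$, the
  polynomial $Z^n + Z^{n-1} + c_{n-2}Z^{n-2} + \cdots + c_0$ has a root
  in $U$ whenever all the $c_\ell$ are close enough to $0$.
\item[(H2)] Polynomials obey the implicit function theorem: near a zero
  of a square system $\bar P(\bar X,\bar Y)$ at which $\partial \bar
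  P/\partial \bar Y$ is invertible, the zero set is the graph of a
  continuous function of $\bar X$.
\item[(H3)] \'Etale morphisms of $K$-varieties induce local
  homeomorphisms on $K$-points.
\end{enumerate}
Property (H1) is the original definition, and it is the one that we will
verify.  Our purpose is to give a simpler proof of the following result
of Johnson \cite[Theorem~1.2]{Johnson}.

\begin{theorem}[{= Theorem~\ref{exists}}] \label{main}
  A countable field is large if and only if it has a gt-henselian
  topology.
\end{theorem}

The same construction yields the second theorem of \cite{Johnson}, which
concerns a topology introduced in \cite{JTWY}.

\begin{definition}
  Let $V$ be a $K$-variety.  The \emph{E-sets} in $V(K)$ are the images
  of the maps $W(K) \to V(K)$ induced by \'etale morphisms $W \to V$.
  They form a basis for the \emph{\'etale-open topology} $\Ee$ on $V(K)$.
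\end{definition}

\begin{theorem}[{= Theorem~\ref{intersection}}] \label{second}
  For a variety $V$ over a countable field $K$, the $\Ee$-open subsets of
  $V(K)$ are exactly those which are open for every gt-henselian topology
  on $K$.
\end{theorem}

Johnson asks whether these theorems remain true without countability
(\cite[Question~1.3 and the remark after Theorem~1.8]{Johnson}; see also
\cite{Nash}).  They do not.

\begin{theorem}[{= Theorem~\ref{counter}}] \label{third}
  Some PAC field of cardinality $\aleph_1$ has no gt-henselian topology.
\end{theorem}

\subsection{A note on the method}
Johnson's proof adapts the constructions of field topologies due to
Kiltinen \cite{Kiltinen} and Podewski \cite{Podewski}.  It approximates a
neighborhood basis by sequences of finite sets subject to seven closure
conditions.  To enlarge an approximation, it adjoins an element of the
maximal ideal of a henselian ring such as $K[[t]]$ and restores each
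condition in that ring.  It then encodes the outcome by a formula and
returns to $K$, using the theorem that a large field is existentially
closed in $K((t))$ \cite[Theorem~15]{Kuhlmann}.  For
Theorem~\ref{second} the argument is run again, with a henselian ring
built inside a saturated extension of $K$ expanded by a predicate.

We keep the outer plan, in which a new small element is chosen at each of
countably many finite stages.  That plan is as old as Markov's work on
countable groups \cite{Markov}, and topologies generated by a sequence
are studied systematically by Protasov and Zelenyuk \cite{Protasov}.  The
simplification comes from two observations.
\begin{itemize}
\item Continuity of the field operations and (H1) are all instances of
  one condition: a polynomial with a simple root at $0$ keeps a small
  root when it is perturbed (Lemma~\ref{one}).  Hence there are no cases
  to distinguish during the construction.
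\item If the required roots are named in advance by formal terms, then
  each stage is a triangular system of equations.  It defines a variety
  \'etale over affine space, with an evident rational point
  (Lemma~\ref{step}).  Largeness applies to this variety directly.
\end{itemize}
The evident point is obtained by setting the new variable equal to $0$,
which corresponds to taking residues in \cite[Lemma~3.2]{Johnson}.  No
henselian ring, existential closedness, or saturation is needed, and one
construction serves for both theorems.  The whole proof of
Theorem~\ref{main} is in Sections~\ref{sec-terms} and~\ref{sec-solve}.

\subsection{Conventions}
Varieties are reduced, separated, and of finite type over $K$.  A
\emph{simple root} of $g \in K[Y]$ is an $a \in K$ with $g(a) = 0 \ne
g'(a)$.  Maps are applied to tuples coordinatewise, and $U^m$ denotes a
cartesian power.  We use the Jacobian criterion in the following form;
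see \cite[Corollary~I.3.16]{Milne}.

\begin{fact} \label{jacobian}
  Let $G_1,\ldots,G_s \in K[X_1,\ldots,X_d,Y_1,\ldots,Y_s]$.  The
  conditions $G_1 = \cdots = G_s = 0$ and $\det(\partial G_i/\partial
  Y_j) \ne 0$ define a variety whose projection $(\bar X,\bar Y) \mapsto
  \bar X$ to $\Aa^d$ is \'etale.
\end{fact}

\section{Hensel polynomials and terms} \label{sec-terms}
Through Section~\ref{sec-etale}, $K$ is a countable field.

\begin{definition}
  A \emph{Hensel polynomial} is an $F \in K[X_1,\ldots,X_m,Y]$, with $m
  \ge 1$, such that $0$ is a simple root of $F(\bar 0,Y)$.
\end{definition}

\begin{lemma} \label{one}
  Let $U_0 \supseteq U_1 \supseteq \cdots$ be subsets of $K$, each
  properly containing $\{0\}$.  Suppose that for every Hensel polynomial
  $F$ and every $i$, there is $j$ such that $F(\bar c,Y)$ has a root in
  $U_i$ for all $\bar c \in U_j^m$.  Then the $U_i$ form a neighborhood
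  basis at $0$ for a gt-henselian topology.
\end{lemma}
\begin{proof}
  Applied to $Y - (X_1 - X_2)$, $Y - X_1X_2$, and $Y - aX_1$ for $a \in
  K$, the hypothesis gives the usual axioms for a neighborhood basis of a
  ring topology: for each $i$ and $a$, some $j$ satisfies
  \[
    U_j - U_j \subseteq U_i, \qquad U_j \cdot U_j \subseteq U_i, \qquad
    aU_j \subseteq U_i.
  \]
  This topology is not discrete, as $U_i \ne \{0\}$.  Applied to
  $(1+X_1)(1+Y) - 1$, the hypothesis gives $j$ with $-1 \notin U_j$ and
  $(1+U_j)^{-1} \subseteq 1 + U_i$.  So the ideal $\bigcap_i U_i$ is
  proper, hence zero, and the topology is Hausdorff.  Moreover, inversion
  is continuous at $1$, hence on $K^\times$.  Finally, the hypothesis for
  \[
    Y(Y-1)^{n-1} + X_{n-1}(Y-1)^{n-2} + \cdots + X_2(Y-1) + X_1
  \]
  becomes (H1) after the substitution $Z = Y-1$.
\end{proof}

Next we give names to the roots that Lemma~\ref{one} asks for.  As $K$ is
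countable, we can list the Hensel polynomials as $F_1,F_2,\ldots$, with
$F_k \in K[X_1,\ldots,X_{m_k},Y]$.  Fix $d \ge 1$.  (Theorem~\ref{main}
needs only $d = 1$.)

\begin{definition}
  \emph{Terms} are the formal expressions built from a constant $0$,
  tuples of variables $\bar t_n = (t_{n,1},\ldots,t_{n,d})$ for $n \ge
  1$, and an $m_k$-ary function symbol $f_k$ for each $k \ge 1$, with the
  convention that $f_k(0,\ldots,0)$ is the term $0$.  The \emph{weight}
  of a term is given by
  \[
    w(0) = \infty, \qquad w(t_{n,\ell}) = n, \qquad
    w\bigl(f_k(\sigma_1,\ldots,\sigma_{m_k})\bigr) = \min_j w(\sigma_j) - k.
  \]
  Let $T_n$ be the set of terms of weight $\ge 0$ whose variables come
  from $\bar t_1,\ldots,\bar t_n$.
\end{definition}

A term of weight $i$ will name an element of $U_i$, and $f_k(\bar\sigma)$
will name a root of $F_k(\bar\sigma,Y)$.  We have $\{0\} = T_0 \subseteq
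T_1 \subseteq \cdots$, and each $T_n$ is closed under subterms.  Also,
\emph{each $T_n$ is finite}.  Indeed, its non-zero members have weights
between $0$ and $n$, and applying $f_k$ lowers the weight by at least
$k$.  So only $f_1,\ldots,f_n$ can occur, nested at most $n$ deep.

\section{Solving the equations} \label{sec-solve}

\begin{definition}
  A \emph{solution on $T_n$} is a map $e : T_n \to K$ such that $e(0) =
  0$ and
  \begin{equation} \label{star}
    e(f_k(\bar\sigma)) \text{ is a simple root of } F_k(e(\bar\sigma),Y)
    \qquad \text{whenever } f_k(\bar\sigma) \in T_n. \tag{$\ast$}
  \end{equation}
\end{definition}

For $\bar\sigma = \bar 0$, condition \eqref{star} holds automatically
because $F_k$ is a Hensel polynomial.  In particular there is a solution
on $T_0$.

\begin{lemma} \label{step}
  Let $e$ be a solution on $T_{n-1}$.  Then
  \[
    E = \{e'(\bar t_n) : e' \text{ is a solution on $T_n$ extending } e\}
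  \]
  is an E-set in $K^d$, and $\bar 0 \in E$.
\end{lemma}
\begin{proof}
  Take an unknown $y_\sigma$ for each of the finitely many $\sigma \in
  T_n \setminus T_{n-1}$, and let $y_\sigma$ stand for the constant
  $e(\sigma)$ when $\sigma \in T_{n-1}$.  Apart from the $d$ variables in
  $\bar t_n$, each member of $T_n \setminus T_{n-1}$ has the form $\rho =
  f_k(\sigma_1,\ldots,\sigma_{m_k})$.  For such a $\rho$, put
  \[
    G_\rho = F_k(y_{\sigma_1},\ldots,y_{\sigma_{m_k}},y_\rho).
  \]
  The solutions on $T_n$ extending $e$ are the $K$-points of the scheme
  $W$ defined by the conditions $G_\rho = 0 \ne \partial G_\rho/\partial
  y_\rho$ for all these $\rho$.  If we order the $\rho$ by length, the
  square matrix $(\partial G_\rho/\partial y_{\rho'})$ is triangular, so
  its determinant is $\prod_\rho \partial G_\rho/\partial y_\rho$.  By
  Fact~\ref{jacobian}, the projection $W \to \Aa^d$ to the coordinates
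  indexed by $\bar t_n$ is \'etale.  Its image on $K$-points is $E$.

  Let $r(\sigma)$ be the result of substituting $\bar 0$ for $\bar t_n$
  in $\sigma$.  This substitution cannot lower weights, so $r$ maps $T_n$
  to $T_{n-1}$.  It fixes $T_{n-1}$ pointwise, and $r(f_k(\bar\sigma)) =
  f_k(r(\bar\sigma))$.  Therefore $e \circ r$ is a solution on $T_n$
  extending $e$, and it sends $\bar t_n$ to $\bar 0$.
\end{proof}

\begin{proposition} \label{converge}
  Suppose $S \subseteq K^d \setminus \{\bar 0\}$ meets every E-set that
  contains $\bar 0$.  Then there is a gt-henselian topology on $K$ in
  which some sequence from $S$ converges to $\bar 0$.
\end{proposition}
\begin{proof}
  By Lemma~\ref{step}, any solution on $T_{n-1}$ extends to a solution on
  $T_n$ that sends $\bar t_n$ into $S$.  Starting from $T_0$ and taking
  the union, we get a map $e$ on all terms of weight $\ge 0$ which
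  satisfies \eqref{star} and has $e(\bar t_n) \in S$ for every $n$.  For
  $i \ge 0$, set
  \[
    U_i = \{e(\sigma) : w(\sigma) \ge i\}.
  \]
  These sets decrease and contain $0$.  For $n \ge i$, the non-zero tuple
  $e(\bar t_n)$ lies in $U_i^d$, so $U_i \ne \{0\}$.  If $\bar c \in
  U_{i+k}^{m_k}$, write $\bar c = e(\bar\sigma)$ with every $w(\sigma_j)
  \ge i+k$.  Then $f_k(\bar\sigma)$ has weight at least $i$, so
  $e(f_k(\bar\sigma))$ is a root of $F_k(\bar c,Y)$ in $U_i$.  By
  Lemma~\ref{one}, the $U_i$ define a gt-henselian topology, and in it
  $e(\bar t_n) \to \bar 0$.
\end{proof}

\begin{theorem} \label{exists}
  The countable field $K$ is large if and only if it has a gt-henselian
  topology.
\end{theorem}
\begin{proof}
  Suppose $K$ is large, and let $W \to \Aa^1$ be \'etale with a $K$-point
  over $0$.  The component of $W$ through this point is a smooth curve,
  so $W(K)$ is infinite by (L1).  The fiber over $0$ is finite, so the
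  image of $W(K)$ meets $K^\times$.  Thus Proposition~\ref{converge}
  applies with $d = 1$ and $S = K^\times$.

  The converse is the familiar argument of \cite[Corollary~8.15]{DWY}.
  For $g$ as in (L2), property (H2) shows that the zero set of $g$
  contains the graph of a function on a neighborhood of $0$.  That
  neighborhood is infinite, since the topology is Hausdorff and not
  discrete.
\end{proof}

\section{The \'etale-open topology} \label{sec-etale}

\begin{theorem} \label{intersection}
  Let $V$ be a variety over the countable field $K$.  A set $U \subseteq
  V(K)$ is $\Ee$-open if and only if it is $\tau$-open for each
  gt-henselian topology $\tau$ on $K$.
\end{theorem}
\begin{proof}
  By (H3), E-sets are $\tau$-open for each gt-henselian $\tau$, which
  gives one direction.

  Now suppose $U$ is not $\Ee$-open, and pick $b \in U$ such that no
  E-set containing $b$ lies inside $U$.  Choose an affine open
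  neighborhood $V_0$ of $b$ and a closed immersion $\iota : V_0 \to
  \Aa^d$, with $d \ge 1$ and $\iota(b) = \bar 0$.  Let $S = \iota(V_0(K)
  \setminus U)$, so that $\bar 0 \notin S$.  Let $E \ni \bar 0$ be an
  E-set, coming from an \'etale morphism $W \to \Aa^d$.  Then
  $\iota^{-1}(E)$ is the E-set in $V(K)$ coming from $W \times_{\Aa^d}
  V_0 \to V_0 \to V$.  It contains $b$, so it does not lie inside $U$.
  Hence $E$ meets $S$.

  Proposition~\ref{converge} now gives a gt-henselian $\tau$ for which
  $\bar 0$ is a limit of points of $S$.  The $\tau$-topology on $V_0(K)
  \subseteq V(K)$ is the one induced by $\iota$, so $b$ is a $\tau$-limit
  of points outside $U$.  Thus $U$ is not $\tau$-open.
\end{proof}

\section{An uncountable counterexample}
This section does not use the construction above.  The situation
parallels that of groups, where Markov's criterion for the existence of a
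topology breaks down in uncountable cardinalities \cite{Shelah,Hesse}.
As in those works, the obstruction is that a neighborhood would have to
be too big.

\begin{lemma} \label{clique}
  Let $K$ be an uncountable field of characteristic $0$ with a
  gt-henselian topology.  Then there is an uncountable $U \subseteq K$
  such that $1+x+y$ is a square for all $x,y \in U$.
\end{lemma}
\begin{proof}
  By (H2) for $(1+Y)^2 - (1+X_1+X_2)$, some neighborhood $U$ of $0$ has
  the stated property of squares.  For $a \in K^\times$, the neighborhood
  $U \cap a^{-1}U$ contains some $u \ne 0$, and then $a = (au)/u$ is a
  quotient of two elements of $U$.  So $U$ is uncountable.
\end{proof}

\begin{lemma} \label{few}
  Let $k$ be a field of characteristic $0$, let $x$ be transcendental
  over $k$, and let $L$ be a finite extension of $k(x)$.  Then $x + c$ is
  a square in $L$ for only finitely many $c \in k$.
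\end{lemma}
\begin{proof}
  For $c \ne c'$, neither $x+c$ nor $(x+c)(x+c')$ is a square in $k(x)$.
  So the fields $k(x)(\sqrt{x+c})$ are pairwise distinct.  But the finite
  separable extension $L/k(x)$ has only finitely many intermediate
  fields.
\end{proof}

\begin{theorem} \label{counter}
  There is a PAC field $K$ of characteristic $0$ and cardinality
  $\aleph_1$ with no gt-henselian topology.
\end{theorem}
\begin{proof}
  We run the standard construction of a PAC field by adjoining generic
  points (compare \cite[\S 13.4]{FJ}) for $\omega_1$ steps.  Define
  countable fields $K_\alpha$ for $\alpha < \omega_1$, with $K_0 = \Qq$
  and with unions at limit ordinals.  When $\lambda$ is zero or a limit,
  list the absolutely irreducible polynomials in $K_\lambda[X,Y]$ as
  $g_0,g_1,\ldots$, and put
  \[
    K_{\lambda+n+1} = \Frac\bigl(K_{\lambda+n}[X,Y]/(g_n)\bigr)
    \qquad (n < \omega).
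  \]
  Each $K_{\beta+1}/K_\beta$ is a finitely generated regular extension of
  transcendence degree $1$.  The union $K$ of the chain therefore has
  cardinality $\aleph_1$.  Any $x \in K \setminus K_\alpha$ lies in
  $K_{\beta+1} \setminus K_\beta$ for some $\beta \ge \alpha$, and is
  then transcendental over $K_\beta$.  In particular, every $K_\alpha$ is
  algebraically closed in $K$.

  An absolutely irreducible $g \in K[X,Y]$ is defined over $K_\lambda$
  for all sufficiently large limits $\lambda < \omega_1$, and for each of
  them it has a zero in $K_{\lambda+\omega}^2 \setminus K_\lambda^2$.  So
  $g$ has infinitely many zeros in $K^2$.  Hence $K$ is PAC \cite[\S
  11.2]{FJ}, and thus large.

  Suppose $K$ has a gt-henselian topology, and take $U$ from
  Lemma~\ref{clique}.  Choose $\alpha < \omega_1$ with $U \cap K_\alpha$
  infinite.  As $U$ is uncountable, it has an element $x \in K_{\beta+1}
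  \setminus K_\beta$ with $\beta \ge \alpha$.  For each of the infinitely
  many $y \in U \cap K_\beta$, the element $x + (1+y)$ is a square in
  $K$, and hence in $K_{\beta+1}$.  This contradicts Lemma~\ref{few}.
\end{proof}

Theorem~\ref{second} also fails for this field.  The set $\{0\} \subseteq
K$ is vacuously open in every gt-henselian topology.  It is not
$\Ee$-open, because in any large field an E-set containing $0$ meets
$K^\times$, as we saw in the proof of Theorem~\ref{exists}.

\end{document}
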